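\documentclass[aps,twocolumn,prl,10pt]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Phase Diagram of a Resonant Bose-Fermi Mixture at Small Boson Concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the zero-temperature phase diagram of a resonant Bose-Fermi mixture near the polaron-molecule crossing, using an expansion in the boson concentration $x$ that is nonperturbative in the interactions. For a mixture that is stable against clustering and collapse, the first-order transition obtained in fixed-node Monte Carlo calculations does not extend to small $x$. It is replaced by two continuous transitions, which enclose a homogeneous phase with a condensate of polarons and a Fermi sea of molecules. We obtain the equation of state through order $x^{7/3}\ln x$, both phase boundaries, and a universal curve for the condensate fraction. Near the limit of mechanical stability we also locate the tricritical point, and the critical end point beyond which the first-order scenario is recovered.
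\end{abstract}

\maketitle

A dilute gas of bosons in a sea of spinless fermions has two simple ground states. When the boson-fermion (BF) attraction is weak, each boson is dressed into a polaron and the polarons condense. When it is strong, each boson captures a fermion, and the resulting molecules fill a second Fermi sphere. On the way from one state to the other, a condensate must disappear and a Fermi surface must appear. Do these two changes occur together, in one first-order transition, or separately, in two continuous ones?

The question has become accessible in ultracold gases. Long-lived fermionic Feshbach molecules have been formed in $^{23}$Na-$^{40}$K mixtures~\cite{Wu2012}, and the conversion of a polaronic condensate into a degenerate molecular gas has been observed in the same system~\cite{Duda2023}.

Theory has given conflicting answers. For a narrow resonance, mean-field theory is controlled. It allows a phase with a condensate and two Fermi surfaces~\cite{Yabu2003,Powell2005}, as well as phase separation and tricritical points~\cite{Marchetti2008}. For a broad resonance, T-matrix approximations give a continuous transition~\cite{Fratini2010,Guidini2015,Gualerzi2025}, while a Gaussian approximation gives transitions of both orders~\cite{Ludwig2011}. The variational study of Ref.~\cite{Yu2011} posed the above question and left it open. Bertaina, Fratini, Giorgini, and Pieri~\cite{Bertaina2013} then compared fixed-node Monte Carlo energies of a polaronic and a molecular state. They found a first-order transition, with a phase separation region that closes only as the concentration $x=n_B/n_F$ goes to zero, and noted that the outcome could depend on the choice of these two states. A recent study of droplet formation still lists the nature of the transition as unresolved~\cite{Foster2026}.

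In this Letter we answer the question at small $x$, for a broad resonance, without choosing trial states or truncating in the interaction. Under assumptions (A)--(C) below, there is an $x_*>0$ such that near the polaron-molecule crossing {\em no phase separation occurs for} $x<x_*$. The mixture passes through two continuous transitions, whose positions we calculate. Our method is the low-density expansion about a zero-density critical point~\cite{Fisher1989,Sachdev1994}, applied where a bosonic and a fermionic quasiparticle become gapless together. It is an asymptotic expansion controlled by diagrammatic power counting, and not a mathematical construction of the ground state.

We consider the three-dimensional Hamiltonian ($\hbar=1$)
\begin{multline}
H=-\sum_{i}\frac{\nabla_i^2}{2m_F}-\sum_{i'}\frac{\nabla_{i'}^2}{2m_B}\\
+\sum_{i,i'}V_{BF}(r_{ii'})+\sum_{i'<j'}V_{BB}(r_{i'j'}),
\label{eq:H}
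\end{multline}
where primed indices label bosons. The potential $V_{BF}$ has negligible range and scattering length $a_{BF}$, and $V_{BB}$ is a short-range repulsion of arbitrary strength. We set $k_F=(6\pi^2n_F)^{1/3}$, $g=1/k_Fa_{BF}$, $v_F=k_F/m_F$, $\varepsilon_F=k_F^2/2m_F$, and $\nu_F=3n_F/2\varepsilon_F$. We work first at fixed chemical potentials $\mu_F$ and $\mu_B$, with these symbols referring to the ideal sea at $\mu_F$. Our assumptions are the following.

(A) With one boson, $H-\mu_FN_F$ has two low-lying quasiparticle branches, $E_\alpha+p^2/2m_\alpha$, with finite positive masses. One is a bosonic polaron ($\alpha=P$) with residue $Z>0$, and the other is a fermionic molecule ($\alpha=M$). They cross at a coupling $g_c$,
\begin{equation}
E_P-E_M\simeq\kappa\,\varepsilon_F\,(g-g_c),\qquad\kappa>0 .
\label{eq:cross}
\end{equation}

(B) No cluster of two or more bosons is bound or resonant at this threshold. We denote by $u$ and $w$ the exact zero-energy polaron-polaron and polaron-molecule amplitudes at fixed $\mu_F$.

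(C) The mixture is stable: $u>0$, and for $\mu_B=E_P=E_M$ the boson-free sea is the only equilibrium state.

For equal masses, (A) is the established picture of the impurity problem, with $g_c\simeq0.9$~\cite{Prokofev2008,Combescot2009,Punk2009,Vlietinck2013}. Assumption (C) requires enough boson repulsion~\cite{Yu2011,Gualerzi2025} and excludes the dense liquids of Ref.~\cite{Foster2026}. Both (A) and (C) also underlie Ref.~\cite{Bertaina2013}. For potentials that support deeply bound states, (B) and (C) refer as usual to the gaseous branch. We assume nothing about the sign or size of $w$.

Below the threshold no bosons are present, so that boson lines form no closed loops. The vertices involving $j$ quasiparticles are then exactly those of the problem of $j$ bosons in the Fermi sea. Eliminating the sea and the fast quasiparticle modes gives the Euclidean Lagrangian
\begin{align}
{\cal L}={}&\psi^*\Big(\partial_\tau-\frac{\nabla^2}{2m_P}-\delta_P\Big)\psi
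+\bar\chi\Big(\partial_\tau-\frac{\nabla^2}{2m_M}-\delta_M\Big)\chi\nonumber\\
&+\frac u2|\psi|^4+w|\psi|^2\bar\chi\chi+{\cal L}',
\label{eq:L}
\end{align}
where $\psi$ and $\chi$ describe polarons and molecules, $\delta_\alpha=\mu_B-E_\alpha$, and ${\cal L}'$ collects all other vertices. Ultraviolet power divergences are absorbed in the exact parameters.

We now show that ${\cal L}'$ is subleading, although the sea is gapless. Let $k\sim k_Fx^{1/3}$. Momenta count as $k$, frequencies and detunings as $k^2$, and each field as $k^{3/2}$. The quadratic terms in Eq.~\eqref{eq:L} are of order $k^5$. We assign the dimension $d$ to a vertex of order $k^{5+d}$, so that a vacuum diagram contributes $k^{5+\sum d}$ to the energy density, up to logarithms. For local vertices $d$ follows by inspection (Table~\ref{tab:d}). The contact term $(\bar\chi\chi)^2$ vanishes by antisymmetry. Nonlocal vertices arise from fermion lines near the Fermi surface, and we classify them by the number of such lines attached to a local vertex.

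A single line is forbidden, because slow quasiparticles cannot supply a momentum $k_F$. In particular, the fermion exchanged in a polaron-molecule collision has momentum $O(k)$ and lies at the bottom of the sea. Its propagator is $\simeq1/\mu_F$, so it contributes regularly to $w$ even when $E_P=E_M$.

A particle-hole pair couples to $\rho=f_P|\psi|^2+f_M\bar\chi\chi$. The forward amplitudes $f_\alpha$ are fixed by the response to a shift of $\mu_F$. In terms of the number $\eta_\alpha=-\partial E_\alpha/\partial\mu_F$ of fermions carried by each quasiparticle,
\begin{equation}
\eta_P=-\nu_Ff_P,\qquad \eta_M=1-\nu_Ff_M .
\label{eq:eta}
\end{equation}
Two such vertices give $-\frac12\Pi|\rho|^2$, where the Lindhard function at $q\sim k$ and imaginary frequency $\omega\sim k^2$ is
\begin{equation}
\Pi(q,\omega)=\nu_F\Big[1-\frac{\pi|\omega|}{2v_Fq}+O(k^2)\Big].
\label{eq:Pi}
\end{equation}
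The constant is already contained in $u$ and $w$, and the Landau damping term has $d=2$. Each further vertex on the loop adds a factor $\rho\sim k^3$ and a denominator $i\omega-{\bf v}_F\cdot{\bf q}\sim k$. A loop with $j\ge3$ vertices thus has $d\ge2j-3$.

Converting a polaron into a molecule requires three lines, namely two holes and a particle. Their phase space at total energy $\omega$ scales as $\omega^2\sim k^4$, so two such vertices give $d\ge6+4-5=5$. This is consistent with the decay rate $\propto|E_P-E_M|^{9/2}$ of Ref.~\cite{Bruun2010}. Two polarons can also be converted at once by removing fermions from opposite points of the Fermi surface. This takes four fields per vertex and has $d\ge7$. Additional lines only add powers of $k$.

\begin{table}[b]
\caption{Dimension $d$ of the vertices at the crossing. Each insertion multiplies a diagram by $k^d$, up to logarithms.}
\label{tab:d}
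\begin{tabular}{l|c}
Vertex & $d$\\
\colrule
Contact terms $u$ and $w$ & 1\\
Corrections to the dispersions & $\ge2$\\
Landau damping in Eq.~\eqref{eq:Pi} & 2\\
Quartic terms with derivatives & $\ge3$\\
Loop with $j\ge3$ density vertices & $\ge2j-3$\\
Contact terms with six or more fields & $\ge4$\\
Polaron-molecule conversion & $\ge5$
\end{tabular}
\end{table}

To the accuracy needed here, the densities $n_P$ and $n_M$ are therefore separately conserved. The grand potential per unit volume is $-p_0(\mu_F)$, with $p_0$ the pressure of the ideal sea, plus the minimum of $\Phi-\mu_B(n_P+n_M)$ over $n_P,n_M\ge0$. Here
\begin{multline}
\Phi=E_Pn_P+E_Mn_M+\tfrac35\varepsilon_Mn_M\\
+\tfrac12un_P^2+wn_Pn_M+R,
\label{eq:Phi}
\end{multline}
with $\varepsilon_M=k_M^2/2m_M$ and $k_M=(6\pi^2n_M)^{1/3}$. The remainder $R$ starts at order $k^7$, where it has two sources.

The first is the second order in the contact terms. Summing the ring diagrams to remove the infrared divergences of the condensate, we have
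\begin{equation}
R_1=\frac12\int\!\frac{d^3q\,d\omega}{(2\pi)^4}
\ln\Big[1+\frac{2n_P\epsilon_q\,(u-w^2\Pi_M)}{\omega^2+\epsilon_q^2}\Big],
\label{eq:R1}
\end{equation}
with the usual ultraviolet subtractions. Here $\epsilon_q=q^2/2m_P$, and $\Pi_M(q,\omega)$ is the Lindhard function of the molecules. It lies between 0 and $\nu_M=m_Mk_M/2\pi^2$. For $w^2\nu_M<u$ the argument of the logarithm exceeds unity, so there is no instability at any wave vector. Equation~\eqref{eq:R1} is the fluctuation energy of a dilute BF mixture~\cite{Albus2002,Viverit2002}. Its leading terms are of order $n_Pn_Mk_M$ and $n_P^{5/2}$, and they contain no logarithm.

The second source is a single vertex with $d=2$. Its polaron part merely reproduces the self-energy at zero momentum, which is included in $E_P$. Its molecular part is linear in the occupation numbers, and so equals the sum over $p<k_M$ of the correction to the parabolic dispersion. Local vertices give a term $\propto p^4$. The damping term corresponds to the structure factor $m_F^2\omega/4\pi^2q$, and gives
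\begin{equation}
{\rm Re}\,\Sigma(p)=-\frac{f_M^2m_F^2}{4\pi^2}\int\!\frac{d^3q}{(2\pi)^3q}\,
{\cal P}\!\!\int_0^{v_Fq}\!\frac{\omega\,d\omega}{\omega+z},
\end{equation}
where $z=(q^2-2{\bf p}\cdot{\bf q})/2m_M$. The singular part of the inner integral is $z\ln|z|$. For $q\gg p$, its terms of order $p^0$ and $p^2$ renormalize $E_M$ and $m_M$. Its fourth-order term is $({\bf p}\cdot{\bf q}/m_M)^4/[12(q^2/2m_M)^3]$, with angular average $2p^4/15m_Mq^2$. Integrating over $p\lesssim q\lesssim k_F$ gives $-(f_M^2m_F^2p^4/60\pi^4m_M)\ln(k_F/p)$. The sum over the molecular sea then yields
\begin{equation}
R=\frac{f_M^2m_F^2k_M^7}{840\pi^6m_M}\ln\frac{k_M}{k_F}+O(k^7).
\label{eq:R}
\end{equation}
For two species of equal mass $m$ and $f_M=4\pi a/m$, this is the logarithm in the second-order energy of a polarized Fermi gas~\cite{Kanno1970}.

We next pass to fixed fermion density. Setting $\mu_F=\varepsilon_F+\delta\mu$ adds $-\nu_F\delta\mu^2/2-\delta\mu(\eta_Pn_P+\eta_Mn_M)$ to the energy density, up to $O(k^8)$. At the stationary point this equals $(\eta_Pn_P+\eta_Mn_M)^2/2\nu_F$. We introduce $x_\alpha=n_\alpha/n_F$, $E_{\rm FG}=3\varepsilon_F/5$, $A_\alpha=-E_\alpha/E_{\rm FG}$, and
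\begin{equation}
\gamma=\frac{m_F}{m_M},\qquad U=\frac{un_F}{\varepsilon_F},\qquad W=\frac{wn_F}{\varepsilon_F}.
\end{equation}
The equation of state (EOS) is $E=N_FE_{\rm FG}\min{\cal E}$, where the minimum is taken at fixed $x_P+x_M=x$ and
\begin{align}
{\cal E}={}&1-A_Px_P-A_Mx_M+\gamma x_M^{5/3}\nonumber\\
&+\tfrac56Ux_P^2+\tfrac53Wx_Px_M+\tfrac59(\eta_Px_P+\eta_Mx_M)^2\nonumber\\
&+\tfrac{2}{63}\gamma(1-\eta_M)^2x_M^{7/3}\ln x_M+O(x^{7/3}).
\label{eq:eos}
\end{align}
All coefficients except $U$ and $W$ belong to the one-boson problem. Since that problem depends only on $g\propto\varepsilon_F^{-1/2}$, differentiating Eq.~\eqref{eq:cross} with respect to $\varepsilon_F$ gives
\begin{equation}
\eta_P-\eta_M=\kappa g_c/2\qquad\text{at }g=g_c .
\label{eq:sum}
\end{equation}

Away from $g_c$ only one branch is populated, and Eq.~\eqref{eq:eos} can be compared with known results. For $x_M=0$ it gives the polaronic EOS $1-A_Px+Fx^2$ of Refs.~\cite{Yu2011,Bertaina2013}, with $F=5U/6+5\eta_P^2/9$. For $x_P=0$ the coefficient of $x^2$ is $5\eta_M^2/9$, as for the fermionic impurities of Refs.~\cite{Mora2010,Yu2010}. For equal masses and large $g$ one has $E_M/\varepsilon_F\simeq-2g^2-1+\alpha_{ad}/\pi g$, where $\alpha_{ad}a_{BF}$ is the atom-dimer scattering length. Then $\eta_M\simeq1-3\alpha_{ad}/2\pi g$, and the coefficient becomes $5/9-5\alpha_{ad}/3\pi g$, in agreement with the molecular EOS of Ref.~\cite{Bertaina2013}.

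The order of the transitions is decided by the second derivatives of $\Phi$. As $k\to0$, uniformly in the composition,
\begin{equation}
\frac{\partial^2\Phi}{\partial n_\alpha\partial n_\beta}=
\begin{pmatrix}u+o(1)&w+o(1)\\ w+o(1)&[1+o(1)]/\nu_M\end{pmatrix}.
\label{eq:hess}
\end{equation}
To see this, consider three regimes. For $n_P\sim n_M\sim k^3$, two derivatives remove a factor $k^6$, so $R$ contributes only $O(k\ln k)$. For $n_P\ll n_M$, Eq.~\eqref{eq:R1} expands as $n_Pn_Mk_M$, $n_P^2k_M^2$, and $n_P^{5/2}$, and its contributions again vanish on the scale of Eq.~\eqref{eq:hess}. For $n_M\ll n_P$, the molecules are impurities in a dilute condensate. Their mass and their coupling to it change by a relative amount $O(n_P^{1/2})$. They also exchange phonons with an amplitude of at most $w^2/u$, which is negligible compared with $1/\nu_M\gtrsim1/k$.

The matrix~\eqref{eq:hess} is asymptotically positive definite when
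\begin{equation}
w^2\nu_M<u .
\label{eq:stab}
\end{equation}
Since $\nu_M\propto n_M^{1/3}$, this holds at low density for {\em every} $u>0$ and {\em every} finite $w$. Hence $\Phi$ is strictly convex on a triangle $n_P+n_M\le n_*$ of fixed size. By (C) and the continuity of the pressure, all equilibrium states lie in this triangle when $\delta_P$ and $\delta_M$ are small. A strictly convex function has a unique minimizer, which depends continuously on $\mu_B$, $\mu_F$, and $g$. Two phases therefore cannot coexist there, which establishes our main claim.

We can now construct the phase diagram. When both species are present, $\partial{\cal E}/\partial x_P=\partial{\cal E}/\partial x_M$. With Eqs.~\eqref{eq:cross} and \eqref{eq:sum} this condition reads
\begin{multline}
\kappa(g-g_c)=\gamma x_M^{2/3}-B_Px_P-B_Mx_M\\
+\tfrac{2}{45}\gamma(1-\eta_M)^2x_M^{4/3}\ln x_M+O(x^{4/3}),
\label{eq:equil}
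\end{multline}
where $B_P=U-W+\kappa g_c\eta_P/3$ and $B_M=W+\kappa g_c\eta_M/3$, and all coefficients are evaluated at $g_c$. At fixed small $x$, the right-hand side increases with $x_M$. Setting $x_M=0$ and $x_M=x$ gives the two boundaries
\begin{align}
\kappa(g_L-g_c)={}&-B_Px+O(x^{3/2}),\label{eq:gL}\\
\kappa(g_N-g_c)={}&\gamma x^{2/3}-B_Mx\nonumber\\
&+\tfrac{2}{45}\gamma(1-\eta_M)^2x^{4/3}\ln x+O(x^{4/3}).\label{eq:gN}
\end{align}
The error in Eq.~\eqref{eq:gL} is smaller because, at $n_M=0$, the leading correction to both chemical potentials is the $O(n_P^{3/2})$ term of Eq.~\eqref{eq:R1}.

For $g<g_L$ the bosons form a polaron condensate. At $g_L$ a molecular Fermi surface appears through a Lifshitz transition, with $x_M\simeq[\kappa(g-g_L)/\gamma]^{3/2}$. For $g_L<g<g_N$ the condensate and the molecules share the same volume. At $g_N$ the condensate vanishes linearly, $x_P\simeq(3\kappa/2\gamma)x^{1/3}(g_N-g)$, and beyond it the system is a normal Fermi-Fermi mixture. The derivative $\partial E/\partial g$, and with it the contact, is continuous throughout. The leading width $\gamma x^{2/3}/\kappa$ of the intermediate phase is fixed by one-boson quantities and does not depend on $V_{BB}$.

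The condensate fraction $n_0=N_0/N_B$ follows directly. The bare boson field equals $\sqrt Z\,\psi$ plus operators of higher dimension, and the depletion of the polaron condensate vanishes with $x$. Thus $n_0\to Zx_P/x$. At fixed $t=(g-g_c)/(g_N-g_c)$, Eq.~\eqref{eq:equil} gives $x_M/x\to t^{3/2}$, so that
\begin{equation}
\lim_{x\to0}n_0=Z\,(1-t^{3/2}),\qquad0\le t\le1 .
\label{eq:n0}
\end{equation}
For $t<0$ the limit is $Z$. This last identification was proposed in Ref.~\cite{Guidini2015} and questioned in Ref.~\cite{Pisani2025}. It holds here, in three dimensions, with the thermodynamic limit taken first. Equation~\eqref{eq:n0} shows how the jump of the residue in the one-boson problem is spread over a finite interval. A rounding by joint occupation of the two branches was discussed for Fermi-Fermi mixtures in Ref.~\cite{Ness2020}.

It is instructive to compare with the state considered in Ref.~\cite{Bertaina2013}, in which the two species occupy separate volumes. Confining the polarons to a volume fraction $v$ and the molecules to the rest changes the energy density by
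\begin{equation}
\tfrac35\varepsilon_Mn_M\big[(1-v)^{-2/3}-1\big]
+\frac{un_P^2}{2}\,\frac{1-v}{v}-wn_Pn_M .
\end{equation}
For $0<t<1$ the minimum lies at $v\simeq n_P(5u/4\varepsilon_Mn_M)^{1/2}\propto x^{1/6}$. The excess over the homogeneous state is
\begin{equation}
{\cal E}_{\rm sep}-{\cal E}=\frac{2\sqrt{5\gamma U}}{3}\,t^{5/4}(1-t^{3/2})\,x^{11/6}+O(x^2).
\label{eq:gain}
\end{equation}
Readjusting $x_P$ and $x_M$ changes this only at order $x^2$. The excess is positive, and $W$ enters only at the next order. It is also small compared with $x^{5/3}$. A construction restricted to the two pure phases therefore finds, to leading order, the correct window $0<t<1$, with the energy crossing at $t=3/5$, but assigns it to phase separation.

A first-order transition can return at larger concentration. The inequality~\eqref{eq:stab} fails when $x_M$ reaches
\begin{equation}
x_t=\Big(\frac{2\gamma U}{3W^2}\Big)^3 .
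\label{eq:xt}
\end{equation}
This is a controlled prediction if $x_t\ll1$. We therefore let $U\to0^+$ at fixed $W>0$, supposing that (C) continues to hold. Set $k=k_Fx_t^{1/3}$ and $\delta_t=k^2/2m_M$. Now $u=O(k)$ and $n_P=O(k^2)$, so that $un_P^2$, $wn_Pn_M$, and $\varepsilon_Mn_M$ are all of order $k^5$. The three-polaron term is $O(k^6)$. So is Eq.~\eqref{eq:R1}, because $n_P(u-w^2\Pi_M)/\epsilon_q=O(k)$. Equation~\eqref{eq:Phi} without $R$ is thus accurate to relative order $x_t^{1/3}$. It has the form of the mean-field functional analyzed by Viverit, Pethick, and Smith~\cite{Viverit2000}, here with exact quasiparticle parameters and a common chemical potential.

Minimizing over $n_M$ gives the term $-c(\delta_M-wn_P)_+^{5/2}$, where $c=(2m_M)^{3/2}/15\pi^2$ and the subscript denotes the positive part. We write $\delta_M=\delta_tr^2$ and $wn_P=\delta_ty$, and use $u/w^2=15c\delta_t^{1/2}/4$. The function left to minimize over $y\ge0$ is $c\delta_t^{5/2}[G(y)-hy]$, with $h=\delta_P/(wc\delta_t^{3/2})$ and
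\begin{equation}
G(y)=\tfrac{15}{8}y^2-(r^2-y)_+^{5/2}.
\end{equation}
Its second derivative $G''=\frac{15}{4}[1-(r^2-y)_+^{1/2}]$ is nondecreasing. For $r\le1$, $G$ is convex and the condensate appears continuously. For $r>1$, $G$ is first concave and then convex. The minimizer then jumps from zero to the unique positive root of $G(y)-G(0)=yG'(y)$. If molecules survive the jump, we set $y=r^2-s^2$, and this condition becomes
\begin{equation}
\tfrac{15}{8}(r^2-s^2)^2=r^5-\tfrac52r^2s^3+\tfrac32s^5 .
\end{equation}
Dividing by $(r-s)^2$ and writing $s=\sigma r$, we obtain
\begin{equation}
r=\frac{15(1+\sigma)^2}{8+16\sigma+24\sigma^2+12\sigma^3},\qquad0\le\sigma\le1 ,
\label{eq:binodal}
\end{equation}
which rises monotonically from 1 to $15/8$ as $\sigma$ decreases from 1 to 0. The coexisting normal and superfluid phases have the concentrations
\begin{equation}
x_N=x_tr^3,\qquad x_S=x_ts^3+\frac{\gamma x_t^{2/3}}{W}(r^2-s^2).
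\end{equation}
Thus $x_t$ is a tricritical point. The Lifshitz line ends on the first-order line when $s=0$, that is, at
\begin{equation}
x_N=(15/8)^3\,x_t\simeq6.59\,x_t .
\end{equation}
For $r>15/8$ the root is $y=\sqrt{8/15}\,r^{5/2}>r^2$, and the superfluid contains no molecules. Only in this range do a pure polaron condensate and a molecular gas coexist, as in Ref.~\cite{Bertaina2013}.

We finally comment on the equal-mass mixture simulated in Ref.~\cite{Bertaina2013}, which has $k_Fa_{BB}=1$, with $a_{BB}$ the scattering length of $V_{BB}$. The fits reported there correspond to $F\simeq1.04$ at $g=0.75$ and $F\simeq0.80$ at $g=1$. They imply $U=6F/5-2\eta_P^2/3>0$ as long as $|\eta_P|<1.19$, to be compared with $\eta_P\simeq0.6$ at unitarity. The amplitude $W$ is not determined by those data, since neither trial state contains both species. We therefore cannot give $x_*$ for that mixture, nor decide the order of the transition at the simulated value $x=0.175$. We have also disregarded $p$-wave pairing of the Fermi surfaces, which is exponentially weak and lies beyond all orders of the expansion.

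Neither limitation affects the structure found at small concentration. In a stable mixture, the polaron-molecule crossing is the common end point of two lines of continuous transitions, and phase separation stays at a finite distance from it. A fixed-node calculation that places only some of the bosons in molecular orbitals could test Eqs.~\eqref{eq:gN}--\eqref{eq:gain} and determine $W$.

\begin{thebibliography}{99}
\bibitem{Wu2012} C.-H. Wu, J. W. Park, P. Ahmadi, S. Will, and M. W. Zwierlein, Phys. Rev. Lett. {\bf 109}, 085301 (2012).
\bibitem{Duda2023} M. Duda {\it et al.}, Nat. Phys. {\bf 19}, 720 (2023).
\bibitem{Yabu2003} H. Yabu, Y. Takayama, and T. Suzuki, Physica B {\bf 329--333}, 25 (2003).
\bibitem{Powell2005} S. Powell, S. Sachdev, and H. P. B\"uchler, Phys. Rev. B {\bf 72}, 024534 (2005).
\bibitem{Marchetti2008} F. M. Marchetti, C. J. M. Mathy, D. A. Huse, and M. M. Parish, Phys. Rev. B {\bf 78}, 134517 (2008).
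\bibitem{Fratini2010} E. Fratini and P. Pieri, Phys. Rev. A {\bf 81}, 051605(R) (2010).
\bibitem{Guidini2015} A. Guidini, G. Bertaina, D. E. Galli, and P. Pieri, Phys. Rev. A {\bf 91}, 023603 (2015).
\bibitem{Gualerzi2025} C. Gualerzi, L. Pisani, and P. Pieri, SciPost Phys. {\bf 19}, 039 (2025).
\bibitem{Ludwig2011} D. Ludwig, S. Floerchinger, S. Moroz, and C. Wetterich, Phys. Rev. A {\bf 84}, 033629 (2011).
\bibitem{Yu2011} Z.-Q. Yu, S. Zhang, and H. Zhai, Phys. Rev. A {\bf 83}, 041603(R) (2011).
\bibitem{Bertaina2013} G. Bertaina, E. Fratini, S. Giorgini, and P. Pieri, Phys. Rev. Lett. {\bf 110}, 115303 (2013).
\bibitem{Foster2026} S. Foster, O. Bleu, J. Levinsen, and M. M. Parish, arXiv:2601.12777.
\bibitem{Fisher1989} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B {\bf 40}, 546 (1989).
\bibitem{Sachdev1994} S. Sachdev, T. Senthil, and R. Shankar, Phys. Rev. B {\bf 50}, 258 (1994).
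\bibitem{Prokofev2008} N. Prokof'ev and B. Svistunov, Phys. Rev. B {\bf 77}, 020408(R) (2008).
\bibitem{Combescot2009} R. Combescot, S. Giraud, and X. Leyronas, Europhys. Lett. {\bf 88}, 60007 (2009).
\bibitem{Punk2009} M. Punk, P. T. Dumitrescu, and W. Zwerger, Phys. Rev. A {\bf 80}, 053605 (2009).
\bibitem{Vlietinck2013} J. Vlietinck, J. Ryckebusch, and K. Van Houcke, Phys. Rev. B {\bf 87}, 115133 (2013).
\bibitem{Bruun2010} G. M. Bruun and P. Massignan, Phys. Rev. Lett. {\bf 105}, 020403 (2010).
\bibitem{Albus2002} A. P. Albus, S. A. Gardiner, F. Illuminati, and M. Wilkens, Phys. Rev. A {\bf 65}, 053607 (2002).
\bibitem{Viverit2002} L. Viverit and S. Giorgini, Phys. Rev. A {\bf 66}, 063604 (2002).
\bibitem{Kanno1970} S. Kanno, Prog. Theor. Phys. {\bf 44}, 813 (1970).
\bibitem{Mora2010} C. Mora and F. Chevy, Phys. Rev. Lett. {\bf 104}, 230402 (2010).
\bibitem{Yu2010} Z. Yu, S. Z\"ollner, and C. J. Pethick, Phys. Rev. Lett. {\bf 105}, 188901 (2010).
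\bibitem{Pisani2025} L. Pisani, P. Bovini, F. Pavan, and P. Pieri, SciPost Phys. {\bf 18}, 076 (2025).
\bibitem{Ness2020} G. Ness {\it et al.}, Phys. Rev. X {\bf 10}, 041019 (2020).
\bibitem{Viverit2000} L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A {\bf 61}, 053605 (2000).
\end{thebibliography}

\end{document}
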